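\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{condition}{Condition}[section]
\newtheorem{Def}[condition]{Definition}
\newtheorem{lemma}[condition]{Lemma}
\newtheorem{prop}[condition]{Proposition}
\newtheorem{theorem}[condition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[condition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floc}{f_{\mathrm{loc}}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textit{Step #1.}}\ }

\title[A short proof of regularity of eigenstates]
{A short proof of the regularity of eigenstates in Mourre theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of two theorems of M\o ller and Westrich on
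eigenstates of a self-adjoint operator $H$ which obeys a Mourre estimate with
conjugate operator $A$. If $H$ is locally of class $C^{k+1}(A)$, the
eigenstates belong to the domain of $A^k$. If the multiple commutators obey
factorial bounds, they are analytic vectors for $A$. Our starting point is an
exact virial identity for powers of the Yosida approximation of $iA$, whose
principal part is a derivative in the regularisation parameter. Integrating it
gives a linear recursive bound on the norms $\|A^k\psi\|$, from which both
theorems follow.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is concerned with an eigenstate $\psi$ of a self-adjoint operator
$H$, at an energy $\lambda$ where $H$ has a positive commutator with a second
self-adjoint operator $A$ in the sense of Mourre \cite{Mo}. The question is how
many commutators of $H$ with $A$ are needed to place $\psi$ in the domain of
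$A^k$, and how fast $\|A^k\psi\|$ may grow with $k$. The answers are known. Our
purpose is to derive them by a short computation with the resolvent of $A$.

Abstract results of this kind are due to Cattaneo \cite{Ca} and to Cattaneo,
Graf and Hunziker \cite{CGH}, who use $k+2$ commutators. Faupin, M\o ller and
Skibsted \cite{FMS} lowered the number to $k+1$, working in the more demanding
framework of singular Mourre theory, and showed that this is optimal
\cite[Ex.~1.4]{FMS}. M\o ller and Westrich \cite{MW} gave a simpler proof in
the regular case, which is the work closest to ours. They also proved
analyticity of $\theta\mapsto e^{i\theta A}\psi$, an abstract form of a theorem
of Balslev and Combes \cite{BC}. We refer to \cite[Sect.~2]{MW} for
applications, and to \cite{EMR} for spectral deformation under similar
hypotheses.

The idea common to \cite{CGH,FMS,MW}, and to the present paper, goes back to
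Froese and Herbst \cite{FH}. Formally,
\[
0=(\psi,i[H,A^{2k+1}]\psi)=(2k+1)(A^k\psi,i[H,A]A^k\psi)
+\text{lower order terms},
\]
and the Mourre estimate bounds the first term on the right from below. The
difficulty lies in the regularisation of $A$. In \cite{CGH} the choice is
$\eps^{-1}\arctan(\eps A)$. In \cite{MW} the power $A^{2k+1}$ is replaced by
$g_n(A)^kg_m(A)g_n(A)^k$, where $g_n(t)=ng(t/n)$ for a suitable bounded
function $g$. This calls for almost analytic extensions, estimates on
Helffer--Sj\"ostrand remainders, a convergence lemma for regularised multiple
commutators, and a symmetrisation with the square root of $tg'(t)/g(t)$. The
Mourre estimate is then applied to two different vectors, and the estimates are
carried out a second time to get constants good enough for analyticity.

All of this can be avoided by giving up self-adjointness of the regularisation.
We take $A(1+i\eps A)^{-1}$, which is familiar from the proof of the virial
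theorem, cf.\ \cite{Mo}, and make two observations. First, all multiple
commutators with this operator are explicit, so that the binomial expansion of
\cite{CGH,MW} leads to an exact identity, \eqref{eq:virial} below. Secondly,
the two leading terms of that identity add up to a derivative in $\eps$, and so
can be integrated instead of being estimated separately. (Differentiating in a
regularisation parameter is of course a well known device, from Mourre's proof
of the limiting absorption principle.) The Mourre estimate is then used once,
and the resulting bound serves for both theorems.

\subsection{Commutators and hypotheses}

Let $A$ be self-adjoint on a Hilbert space $\cH$, with inner product linear in
the second variable. Throughout we write $L:=iA$. We use the regularity classes
of \cite{ABG}, in their description by commutator forms.

\begin{Def}
A bounded operator $X$ belongs to $C^1(A)$ if there is a bounded operator
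$X^{(1)}$ with
\[
(\phi,X^{(1)}\chi)=(\phi,XL\chi)+(L\phi,X\chi),\qquad \phi,\chi\in\cD(A).
\]
We set $X^{(0)}:=X$ and $X^{(j+1)}:=(X^{(j)})^{(1)}$, so that
$X^{(j)}=i^j\ad_A^j(X)$, and we write $X\in C^k(A)$ if $X^{(1)},\dots,X^{(k)}$
exist. An unbounded self-adjoint operator $S$ is of class $C^k(A)$ if
$(S-i)^{-1}$ is.
\end{Def}

Thus $X\in C^1(A)$ means that $X$ preserves $\cD(A)$ and that $XL-LX=X^{(1)}$
there. The map $X\mapsto X^{(1)}$ obeys the Leibniz rule and commutes with
taking adjoints. We recall from \cite[Sect.~6.2]{ABG} that, for self-adjoint
$S$,
\begin{equation}\label{eq:functions}
S\text{ of class }C^k(A),\quad \varphi\in C_0^\infty(\R)
\quad\Longrightarrow\quad \varphi(S)\in C^k(A).
\end{equation}
Indeed, $\varphi(S)=\sum_{n\in\mathbb Z}\varphi_nU^n$ with $U$ the Cayley
transform of $S$ and rapidly decreasing coefficients $\varphi_n$, while
$\|(U^n)^{(j)}\|=O(|n|^j)$ for $j\le k$ by the Leibniz rule.

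\begin{condition}\label{cond:mourre}
Let $H,A$ be self-adjoint and $\lambda\in\R$. We are given a bounded
$h\in C^\infty(\R,\R)$ with $h(0)=0$ and $h'(0)=1$, and
$\floc\in C_0^\infty(\R,[0,1])$ with $\floc(\lambda)=1$. Put
$h_\lambda:=h(\cdot-\lambda)$ and $f_\perp:=1-\floc$. We require that
$h_\lambda(H)\in C^1(A)$ and that
\begin{equation}\label{eq:mourre}
h_\lambda(H)^{(1)}\ge C_0-C_1f_\perp(H)^2-K
\end{equation}
for some $C_0,C_1>0$ and some compact self-adjoint $K$.
\end{condition}

This is implied by \cite[Cond.~1.4]{MW}. The further requirements made there
(symbol estimates for $h$, analyticity of $h$ near $0$, and $h_\lambda'>0$ on
the support of $\floc$) will not be used. The first result is
\cite[Thm.~1.6]{MW}.

\begin{theorem}[Finite regularity]\label{thm:finite}
Suppose Condition~\ref{cond:mourre} holds, with $h_\lambda(H)\in C^{k+1}(A)$
and $\floc(H)\in C^k(A)$ for some $k\ge1$. If $H\psi=\lambda\psi$, then
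$\psi\in\cD(A^k)$ and
\[
\|A^k\psi\|\le c_k\|\psi\|.
\]
For given $A$, the constant $c_k$ is determined by $C_0$, $C_1$, $K$ and the
norms $\|\ad_A^\ell(\floc(H))\|$, $1\le\ell\le k$, and
$\|\ad_A^j(h_\lambda(H))\|$, $2\le j\le k+1$.
\end{theorem}

\begin{remark}
The hypothesis $\floc(H)\in C^k(A)$ is implicit in \cite[Thm.~1.6]{MW}, whose
constant involves the same commutators of $\floc(H)$. By \eqref{eq:functions}
it is automatic if $\floc=\varphi\circ h_\lambda$ with
$\varphi\in C_0^\infty(\R)$, which is how it is obtained in \cite{MW}, and also
if $H$ is of class $C^k(A)$. We spell it out because it cannot be omitted when
$h$ is not monotone. To see this, let $P$ project onto a vector
$\psi\notin\cD(A)$, and take $H=1-P$, $\lambda=0$, $h(x)=x(1-x)e^{-x^2}$ and
$\floc$ supported close to $0$. Then $h(H)=0$ and $f_\perp(H)=1-P$, so
\eqref{eq:mourre} holds with $C_0=C_1=1$ and $K=P$.
\end{remark}

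The second result, \cite[Thm.~1.9]{MW}, involves the commutators
$H^{(j)}=i^j\ad_A^j(H)$ of $H$ itself.

\begin{condition}\label{cond:growth}
$H$ is of class $C^1(A)$, and there are $H$-bounded operators
$H^{(j)}\colon\cD(H)\to\cH$, $j\ge0$, with $H^{(0)}=H$ and
\begin{equation}\label{eq:Hj}
(\phi,H^{(j+1)}\chi)=(H^{(j)}\phi,L\chi)+(L\phi,H^{(j)}\chi)
\end{equation}
for all $\phi,\chi\in\cD(A)\cap\cD(H)$. For some $v>0$ they satisfy
\begin{equation}\label{eq:growth}
\|H^{(j)}(H-i)^{-1}\|\le j!\,v^{-j},\qquad j\ge1.
\end{equation}
\end{condition}

The space $\cD(A)\cap\cD(H)$ contains $(H-i)^{-1}\cD(A)$ and is therefore a
core for $H$. Hence \eqref{eq:Hj} shows that each $H^{(j)}$ is symmetric on
$\cD(H)$.

\begin{theorem}[Analyticity]\label{thm:analytic}
Suppose Conditions~\ref{cond:mourre} and~\ref{cond:growth} hold. There is a
$q>0$ such that every $\psi$ with $H\psi=\lambda\psi$ lies in
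$\cD(e^{q|A|})$. In particular, $\theta\mapsto e^{i\theta A}\psi$ continues
analytically from $\R$ to the strip $|\operatorname{Im}\theta|<q$.
\end{theorem}

Sections~\ref{sec:prelim} and~\ref{sec:finite} contain the whole proof of
Theorem~\ref{thm:finite}. Theorem~\ref{thm:analytic} is deduced in
Section~\ref{sec:analytic}, using a change of the functions $h$ and $\floc$
which we justify in Section~\ref{sec:mourre}.

\section{Preliminaries}\label{sec:prelim}

For real $\eps\ne0$ we introduce the commuting bounded operators
\[
R_\eps:=(1+\eps L)^{-1},\qquad L_\eps:=LR_\eps=\eps^{-1}(1-R_\eps).
\]
The operator $R_\eps$ is an injective contraction with range $\cD(A)$, and it
tends strongly to $1$ as $\eps\to0$. Moreover $L_\eps^*=-L_{-\eps}$, and
$\frac{d}{d\eps}L_\eps=-L_\eps^2$ in norm. If $\mu_\psi$ is the spectral
measure of $A$ in a state $\psi\in\cH$, then
\[
\|L_\eps^k\psi\|^2=\int_\R\Big(\frac{t^2}{1+\eps^2t^2}\Big)^k d\mu_\psi(t).
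\]
We read off two monotonicity properties:
\begin{gather}
\|L_\eps^k\psi\|\ \text{ increases to }\ \|A^k\psi\|
\ \text{ as }\eps\downarrow0,\label{eq:mon1}\\
\eps^k\|L_\eps^k\psi\|\ \text{ is a non-decreasing function of }\eps>0.
\label{eq:mon2}
\end{gather}
In \eqref{eq:mon1} the limit is $+\infty$ precisely when $\psi\notin\cD(A^k)$.

\begin{lemma}\label{lem:expansion}
Let $n\ge1$ and let $X\in C^n(A)$ be bounded. Then
\begin{gather}
XL_\eps-L_\eps X=R_\eps X^{(1)}R_\eps,\label{eq:comm}\\
L_\eps^nX=\sum_{j=0}^n(-1)^j\binom nj R_\eps^jX^{(j)}R_\eps^j\,L_\eps^{n-j}.
\label{eq:expansion}
\end{gather}
\end{lemma}

\begin{proof}
We have $X(1+\eps L)-(1+\eps L)X=\eps X^{(1)}$ on $\cD(A)$. Multiplying by
$R_\eps$ from both sides gives
$R_\eps X-XR_\eps=\eps R_\eps X^{(1)}R_\eps$, which is \eqref{eq:comm}.
Consequently $X_j:=R_\eps^jX^{(j)}R_\eps^j$ satisfies
$L_\eps X_j=X_jL_\eps-X_{j+1}$ for $j<n$, and \eqref{eq:expansion} follows by
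induction from Pascal's rule.
\end{proof}

The next lemma is the usual virial argument. Note that $u$ itself need not lie
in $\cD(A)$.

\begin{lemma}\label{lem:virial}
Let $B\in C^1(A)$ be bounded and self-adjoint. If $u\in\cH$ and $Bu\in\cD(A)$,
then $(u,B^{(1)}u)=-2\re(u,LBu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:comm},
$(u,R_\eps B^{(1)}R_\eps u)=-(L_{-\eps}Bu,u)-(u,L_\eps Bu)$. Let $\eps\to0$.
\end{proof}

\section{Finite regularity}\label{sec:finite}

The operator $H$ enters the argument only through two bounded operators which
annihilate $\psi$. For bounded $X\in C^j(A)$ we abbreviate
$|X|_j:=\|X^{(j)}\|/j!$.

\begin{prop}\label{prop:main}
Let $k\ge1$, and let $B=B^*\in C^{k+1}(A)$ and $F\in C^k(A)$ be bounded
operators with
\begin{equation}\label{eq:mourreBF}
B^{(1)}\ge C_0-C_1F^*F-K,
\end{equation}
where $C_0,C_1>0$ and $K$ is compact. Fix $\Lambda>0$ such that
$\|K\mathbf 1_{|A|>\Lambda}\|\le C_0/2$. If $B\psi=F\psi=0$, then
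$\psi\in\cD(A^k)$, and the numbers $a_j:=\|A^j\psi\|/j!$ satisfy
\begin{equation}\label{eq:recursion}
a_k\le\frac{2\|K\|}{C_0}\,\frac{\Lambda^k}{k!}\,a_0+\sum_{j=1}^km_j\,a_{k-j},
\end{equation}
where $m_j:=(4/C_0)\,|B|_{j+1}+(2C_1/C_0)^{1/2}\,|F|_j$.
\end{prop}

Such a $\Lambda$ exists because $K$ is compact and the spectral projections
$\mathbf 1_{|A|>\Lambda}$ tend strongly to zero.

\begin{proof}
By induction on $k$ we may suppose that $a_0,\dots,a_{k-1}$ are finite. For
$\eps>0$ put
\[
u_\eps:=L_\eps^k\psi,\qquad
\beta:=k!\sum_{j=1}^k|B|_{j+1}\,a_{k-j},\qquad
\gamma:=k!\sum_{j=1}^k|F|_j\,a_{k-j}.
\]
There are three steps. We derive a virial identity for $u_\eps$, integrate it,
and compare the result with \eqref{eq:mourreBF}.

\step{1}
Apply \eqref{eq:expansion}, with $X=B$ and $n=k+1$, to $\psi$. Since $B\psi=0$,
\[
0=BL_\eps u_\eps-(k+1)R_\eps B^{(1)}R_\eps u_\eps+R_\eps r_\eps,
\]
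where
\[
r_\eps:=\sum_{j=2}^{k+1}(-1)^j\binom{k+1}{j}
R_\eps^{j-1}B^{(j)}R_\eps^jL_\eps^{k+1-j}\psi .
\]
By \eqref{eq:mon1} we have $\|r_\eps\|\le(k+1)\beta$. Commuting $B$ and
$L_\eps$ by means of \eqref{eq:comm}, we find
\[
L_\eps Bu_\eps=R_\eps\big(kB^{(1)}R_\eps u_\eps-r_\eps\big).
\]
Hence $Bu_\eps=R_\eps Bu_\eps+\eps L_\eps Bu_\eps$ lies in the range of
$R_\eps$, that is, in $\cD(A)$. We may therefore cancel $R_\eps$ to get
$LBu_\eps=kB^{(1)}R_\eps u_\eps-r_\eps$, and Lemma~\ref{lem:virial} gives
\begin{equation}\label{eq:virial}
(u_\eps,B^{(1)}u_\eps)+2k\re(u_\eps,B^{(1)}R_\eps u_\eps)
=2\re(u_\eps,r_\eps).
\end{equation}

\step{2}
Let $w_\eps:=\eps^ku_\eps$. From $\frac{d}{d\eps}L_\eps=-L_\eps^2$ we obtain
\[
\eps\frac{d}{d\eps}w_\eps=k(1-\eps L_\eps)w_\eps=kR_\eps w_\eps .
\]
After multiplication by $\eps^{2k}$, identity \eqref{eq:virial} thus reads
\[
\frac{d}{d\eps}\Big[\eps\,(w_\eps,B^{(1)}w_\eps)\Big]
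=2\eps^k\re(w_\eps,r_\eps).
\]
We integrate from $0$ to $\eps$. By \eqref{eq:mon2}, $\|w_s\|\le\|w_\eps\|$ for
$0<s\le\eps$. In particular there is no boundary term at $0$, and
\[
\eps\,|(w_\eps,B^{(1)}w_\eps)|
\le2(k+1)\beta\,\|w_\eps\|\int_0^\eps s^k\,ds
=2\beta\,\eps^{k+1}\|w_\eps\|.
\]
Division by $\eps^{2k+1}$ leaves
\begin{equation}\label{eq:upper}
|(u_\eps,B^{(1)}u_\eps)|\le2\beta\,\|u_\eps\|.
\end{equation}

\step{3}
Since $F\psi=0$, formula \eqref{eq:expansion} with $X=F$ and $n=k$ shows that
$\|Fu_\eps\|\le\gamma$. Splitting $u_\eps$ according to $|A|>\Lambda$ and
$|A|\le\Lambda$ gives
$\|Ku_\eps\|\le\frac{C_0}2\|u_\eps\|+\|K\|\Lambda^ka_0$. Now take the
expectation of \eqref{eq:mourreBF} in $u_\eps$ and use \eqref{eq:upper}:
\[
\frac{C_0}{2}\|u_\eps\|^2
\le\big(2\beta+\|K\|\Lambda^ka_0\big)\|u_\eps\|+C_1\gamma^2 .
\]
For non-negative numbers, $x^2\le yx+z^2$ implies $x\le y+z$. Therefore
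\[
\|u_\eps\|\le\frac{2\|K\|}{C_0}\Lambda^ka_0+\frac{4}{C_0}\beta
+\Big(\frac{2C_1}{C_0}\Big)^{1/2}\gamma
\]
for all $\eps>0$. By \eqref{eq:mon1}, $\psi\in\cD(A^k)$ and $\|A^k\psi\|$ obeys
the same bound. Dividing by $k!$ we arrive at \eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply Proposition~\ref{prop:main} with $B=h_\lambda(H)$ and $F=f_\perp(H)$, and
use \eqref{eq:recursion} successively for the orders $1,\dots,k$.
\end{proof}

\section{Analyticity of eigenstates}\label{sec:analytic}

To sum the recursion \eqref{eq:recursion} we need geometric bounds on the
$m_j$. They are available if $B$ and $F$ are built from the resolvent
$G:=(H-i)^{-1}$. The following lemma is a recursive form of the resolvent
expansion used in \cite[Sect.~5]{MW}.

\begin{lemma}\label{lem:resolvent}
Under Condition~\ref{cond:growth} we have $G\in C^k(A)$ and
$|G|_k\le(2/v)^k$ for all $k\ge1$.
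\end{lemma}

\begin{proof}
We show by induction that $G^{(k)}$ exists, maps $\cH$ boundedly into $\cD(H)$,
and is given by
\begin{equation}\label{eq:Gk}
G^{(k)}=-\sum_{j=1}^k\binom kj\,GH^{(j)}G^{(k-j)} .
\end{equation}
Let $\phi,\chi\in\cD(A)$. Inserting $G^*\phi$ and $G\chi$ in \eqref{eq:Hj} with
$j=0$ gives the familiar formula $G^{(1)}=-GH^{(1)}G$, which is the case $k=1$.

Assume the claim up to order $k$, and let $0\le n<k$. The vectors $G^*\phi$ and
$G^{(n)}\chi$ lie in $\cD(A)\cap\cD(H)$, and
\[
LG^*\phi=G^*L\phi-(G^{(1)})^*\phi,\qquad
LG^{(n)}\chi=G^{(n)}L\chi-G^{(n+1)}\chi\in\cD(H).
\]
Inserting them in \eqref{eq:Hj} and using the symmetry of $H^{(j)}$, we see
that $GH^{(j)}G^{(n)}\in C^1(A)$ and
\[
\big(GH^{(j)}G^{(n)}\big)^{(1)}
=G^{(1)}H^{(j)}G^{(n)}+GH^{(j+1)}G^{(n)}+GH^{(j)}G^{(n+1)} .
\]
Apply this to each term of \eqref{eq:Gk}. The terms beginning with
$G^{(1)}=-GH^{(1)}G$ add up to $-GH^{(1)}G^{(k)}$, and Pascal's rule yields
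\eqref{eq:Gk} for $k+1$. The mapping property of $G^{(k+1)}$ is visible from
that formula, so the induction is complete.

Finally, put $g_k:=v^k\|(H-i)G^{(k)}\|/k!$. Then $g_0=1$, and
$g_k\le g_0+\dots+g_{k-1}$ by \eqref{eq:Gk} and \eqref{eq:growth}. Hence
$v^k|G|_k\le g_k\le2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Replacing $H$ by $H-\lambda$ and $v$ by $v/(1+|\lambda|)$, we may assume that
$\lambda=0$. The operators
\begin{equation}\label{eq:BF}
B:=\frac{H}{1+H^2}=\frac{G+G^*}{2},\qquad F:=\frac{H}{H-i}=1+iG
\end{equation}
annihilate $\psi$. By Lemma~\ref{lem:change} below they satisfy
\eqref{eq:mourreBF} with new constants, which we again call $C_0$ and $C_1$. By
Lemma~\ref{lem:resolvent}, Proposition~\ref{prop:main} applies for every $k$,
and $m_j=O((2/v)^j)$. We may thus choose $q>0$ with
$\sum_{j\ge1}m_jq^j\le\frac12$. Multiply \eqref{eq:recursion} by $q^k$ and sum.
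For the finite sums $S_N:=\sum_{k=0}^Na_kq^k$ this gives
\[
S_N\le\Big(1+\frac{2\|K\|}{C_0}e^{q\Lambda}\Big)\|\psi\|+\frac12S_N .
\]
So $\sum_kq^k\|A^k\psi\|/k!<\infty$, and both assertions follow from the
spectral theorem.
\end{proof}

\section{The Mourre estimate in terms of the resolvent}\label{sec:mourre}

It remains to pass from the functions in Condition~\ref{cond:mourre} to the
rational functions in \eqref{eq:BF}. This is possible because $h(x)$ and
$x/(1+x^2)$ agree to first order at the origin.

\begin{lemma}\label{lem:change}
Let $H$ be of class $C^1(A)$, and suppose Condition~\ref{cond:mourre} holds
with $\lambda=0$. Then there is a $C_2>0$ such that the operators \eqref{eq:BF}
satisfy
\[
B^{(1)}\ge\frac{C_0}{2}-C_2F^*F-K .
\]
\end{lemma}

\begin{proof}
Set $b(x):=x/(1+x^2)$ and $d:=h-b$. Since $d(0)=d'(0)=0$, the function
$\varphi:=\floc\,d/b$ belongs to $C_0^\infty(\R)$ and vanishes at $0$. We have
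\[
d=\varphi\,b+d\,f_\perp .
\]
Let $p$ be any of the four factors $\varphi,b,d,f_\perp$. Then
$p(H)\in C^1(A)$, by the hypotheses and \eqref{eq:functions}. Moreover $p$ is
real, smooth and bounded, with $p(0)=0$. Hence $|p(x)|\le C|x|/|x-i|$, that is,
$\|p(H)u\|\le C\|Fu\|$ for all $u\in\cH$. For two such factors the Leibniz rule
gives
\[
\big(u,(p_1(H)p_2(H))^{(1)}u\big)
=\big(u,p_1(H)^{(1)}p_2(H)u\big)+\big(p_1(H)u,p_2(H)^{(1)}u\big).
\]
It follows that, for some $M>0$,
\[
|(u,d(H)^{(1)}u)|\le M\|u\|\,\|Fu\|
\le\frac{C_0}{2}\|u\|^2+\frac{M^2}{2C_0}\|Fu\|^2 .
\]
As $B^{(1)}=h(H)^{(1)}-d(H)^{(1)}$ and $f_\perp(H)^2\le C^2F^*F$, the lemma
follows from \eqref{eq:mourre}.
\end{proof}

\end{document}
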